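\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bv}{\boldsymbol\varpi}
\newcommand{\Rm}{\mathbf R_{\min}}
\newcommand{\NR}{\mathbf{NR}_1}
\numberwithin{equation}{section}

\begin{document}

\title{Mass conservation and selection of standing waves at small energy
for the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
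\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuccagna and Maeda that a small $H^1$
solution of a nonlinear Schr\"odinger equation with several bound states splits
asymptotically into one standing wave and a free wave. The damping of the
discrete modes is read off from conservation of mass: the radiation is bounded
in $L^2$, and by the Plancherel theorem and the Fermi Golden Rule this bound
controls the $L^2$ norm in time of the resonant monomials. No Darboux
coordinates, symplectic orthogonality, Lyapunov function, outgoing resolvent or
continuation argument is needed. The construction of the refined profile is
included.
\end{abstract}

\section{Introduction}

We study small solutions of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\im\partial_tu=Hu+f(u),\qquad f(u):=g(|u|^2)u,\qquad u(0)=u_0\in H^1(\R^3,\C).
\end{equation}
The operator $H=-\Delta+V$ has a real Schwartz potential, and
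$g\in C^\infty(\R,\R)$ satisfies
\begin{equation}\label{growth}
g(0)=0,\qquad |g^{(n)}(s)|\le C_n\langle s\rangle^{2-n}\quad(n\ge0),
\qquad \langle s\rangle:=(1+|s|^2)^{1/2}.
\end{equation}
When $H$ has several eigenvalues, the linear equation has quasi-periodic
solutions, whereas a small solution of \eqref{nls} generically retains only one
discrete mode. For two eigenvalues this goes back to Tsai and Yau \cite{TY} and
Soffer and Weinstein \cite{SW04}. Cuccagna and Maeda treated any number of
eigenvalues in \cite{CM15}, and simplified their proof in \cite{CM20} and again
in \cite{CM21}. Our purpose is to prove the main theorem of \cite{CM20,CM21},
with the same hypotheses and conclusions, by a more direct argument. We begin
with these hypotheses.

\begin{assumption}\label{ass:zero}
The operator $H$ has no eigenvalue and no resonance at $0$.
\end{assumption}

\begin{assumption}\label{ass:ind}
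The discrete spectrum of $H$ consists of $N\ge2$ simple eigenvalues
$\omega_1<\dots<\omega_N<0$, and $\bo:=(\omega_1,\dots,\omega_N)$ satisfies
$\mm\cdot\bo\ne0$ for every $\mm\in\Z^N\setminus\{0\}$.
\end{assumption}

Let $\phi_1,\dots,\phi_N$ be corresponding real eigenfunctions, normalized in
$L^2$. They are Schwartz functions. We write $(u,v):=\int u\overline v\,dx$ and
$P_cu:=u-\sum_j(u,\phi_j)\phi_j$. Localized functions will be measured in
\[
\Sigma^k:=\{v\ |\ \langle x\rangle^2v\in H^k\},\qquad k=0,2,
\]
and $\Sigma^k_\R$ denotes the real valued elements. Note that
$\Sigma^2\subset L^1\cap W^{1,6/5}\cap W^{1,6}$ and
$H^2\cdot\Sigma^2\subset\Sigma^2$.

The third hypothesis involves some multi-indices. Let $\ee_1,\dots,\ee_N$ be the
standard basis of $\Z^N$. For $\mm\in\Z^N$ put
\[
\textstyle\sum\mm:=\sum_jm_j,\qquad |\mm|:=(|m_1|,\dots,|m_N|),\qquad
\|\mm\|:=\sum_j|m_j|.
\]
We write $\nn\prec\mm$ when $\nn\ne\mm$ and $n_j\le m_j$ for all $j$. As in
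\cite{CM20}, set
\begin{align*}
\mathbf R&:=\{\mm\ |\ \textstyle\sum\mm=1,\ \mm\cdot\bo>0\},\\
\Rm&:=\{\mm\in\mathbf R\ |\ \text{no $\nn\in\mathbf R$ has }|\nn|\prec|\mm|\},\\
\NR&:=\{\mm\ |\ \textstyle\sum\mm=1,\ \mm\cdot\bo<0,\
\text{no $\nn\in\Rm$ has }|\nn|\prec|\mm|\}.
\end{align*}
Each $\ee_j$ lies in $\NR$, so each element of $\mathbf R$ has at least two
nonzero entries. For $\bz\in\C^N$ put $\|\bz\|:=\sum_j|z_j|$,
$|\bz|^2:=(|z_1|^2,\dots,|z_N|^2)$ and
\[
\bz^\mm:=\prod_{m_j>0}z_j^{m_j}\prod_{m_j<0}\overline{z_j}^{\,-m_j},\qquad
w(\bz):=\sum_{\mm\in\Rm}|\bz^\mm|.
\]

\begin{lemma}\label{lem:comb}
The sets $\Rm$ and $\NR$ are finite. There is an integer $L\ge1$ such that, for
$\|\bz\|\le1$,
\begin{align}
|\bz^\mm|&\le\|\bz\|\,w(\bz)&&\text{if }\textstyle\sum\mm=1\text{ and }
\mm\notin\Rm\cup\NR,\label{comb1}\\
|z_jz_k|^L&\le w(\bz)&&\text{if }j\ne k.\label{comb2}
\end{align}
\end{lemma}

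The proof is in Appendix \ref{app}.

For $\mm\in\Rm\cup\NR$ and $k\ge1$, let $A(k,\mm)$ be the set of tuples
$(\mm_1,\dots,\mm_{2k+1})$ in $(\NR)^{2k+1}$ such that
\[
\mm_1-\mm_2+\dots+\mm_{2k+1}=\mm,\qquad |\mm_1|+\dots+|\mm_{2k+1}|=|\mm|.
\]
This set is empty if $2k+1>\|\mm\|$. For a family
$\psi=(\psi_\nn)_{\nn\in\NR}$ in $\Sigma^2_\R$, define
\begin{equation}\label{calG}
\mathcal G_\mm(\psi):=\sum_{k\ge1}\frac{g^{(k)}(0)}{k!}
\sum_{A(k,\mm)}\psi_{\mm_1}\cdots\psi_{\mm_{2k+1}}.
\end{equation}
Then $\mathcal G_{\ee_j}=0$, and $\mathcal G_\mm(\psi)$ involves only the
$\psi_\nn$ with $\|\nn\|<\|\mm\|$. We can therefore define
$\widetilde\phi=(\widetilde\phi_\mm)_{\mm\in\NR}$ by induction on $\|\mm\|$:
\begin{equation}\label{recursion}
\widetilde\phi_{\ee_j}:=\phi_j,\qquad
\widetilde\phi_\mm:=-(H-\mm\cdot\bo)^{-1}\mathcal G_\mm(\widetilde\phi)
\quad\text{if }\|\mm\|>1.
\end{equation}
In the second formula $\mm\cdot\bo$ is negative and, by Assumption
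\ref{ass:ind}, is not an eigenvalue. Finally, set
\[
G_\mm:=\mathcal G_\mm(\widetilde\phi)\qquad(\mm\in\Rm).
\]
These are the functions $G_\mm$ of \cite{CM20}. Like the $\widetilde\phi_\mm$,
they belong to $\Sigma^2_\R$; see the beginning of Section \ref{sec:rp}. The
Fermi Golden Rule (FGR) is the following condition on their distorted Fourier
transforms $\widehat G_\mm$.

\begin{assumption}\label{ass:FGR}
Every $\mm\in\Rm$ satisfies
$\displaystyle\int_{|\zeta|^2=\mm\cdot\bo}|\widehat G_\mm(\zeta)|^2\,dS\ne0$.
\end{assumption}

The discrete part of the solution is described by the refined profile of
\cite{CM20}, of which we need only the following form. Here $D$ is the real
differential in $\bz$, and $\bv\bz:=(\varpi_1z_1,\dots,\varpi_Nz_N)$.

\begin{proposition}[Refined profile]\label{prop:rp}
Near $0\in\R^N$ there are smooth maps $\bv$, with values in $\R^N$, and
$\psi_\mm$ $(\mm\in\NR)$, with values in $\Sigma^2_\R$, such that $\bv(0)=\bo$,
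$\psi_\mm(0)=\widetilde\phi_\mm$, $(\psi_{\ee_j},\phi_j)\equiv1$, and
\[
\phi(\bz):=\sum_{\mm\in\NR}\bz^\mm\psi_\mm(|\bz|^2)
\]
satisfies, for small $\bz$,
\begin{gather}
\im D\phi(\bz)\big(-\im\bv(|\bz|^2)\bz\big)
=H\phi(\bz)+f(\phi(\bz))-\sum_{\mm\in\Rm}\bz^\mm G_\mm-\mathcal R(\bz),
\label{rp}\\
\|\mathcal R(\bz)\|_{\Sigma^2}\lesssim\|\bz\|\,w(\bz).\label{rpR}
\end{gather}
\end{proposition}

The proof is in Section \ref{sec:rp}. On the coordinate axes $w$ vanishes, so
\begin{equation}\label{sw}
\phi_j(z):=\phi(z\ee_j)=z\,\psi_{\ee_j}(|z|^2\ee_j)
\end{equation}
solves $Hv+f(v)=\varpi_j(|z|^2\ee_j)v$, with $(\phi_j(z),\phi_j)=z$. Thus
\eqref{sw} is the locally unique branch of standing waves bifurcating from the
simple eigenvalue $\omega_j$, with the same parametrization as in \cite{CM20}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:zero}, \ref{ass:ind} and \ref{ass:FGR} hold. There are
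$\delta_0,C>0$ with the following property. If $\|u_0\|_{H^1}<\delta_0$, one can
find $j\in\{1,\dots,N\}$, $z\in C^1(\R,\C)$, $\eta_+\in H^1$ and $\rho_+\ge0$
such that the solution of \eqref{nls} satisfies
\[
\lim_{t\to\infty}\|u(t)-\phi_j(z(t))-e^{\im t\Delta}\eta_+\|_{H^1}=0,\qquad
\lim_{t\to\infty}|z(t)|=\rho_+,
\]
and
\[
C^{-1}\|u_0\|_{H^1}^2\le\rho_+^2+\|\eta_+\|_{H^1}^2\le C\|u_0\|_{H^1}^2.
\]
\end{theorem}

The paper is arranged as follows. Section \ref{sec:mod} recalls the standard
facts we use and derives the modulation equations. Section \ref{sec:main} proves
Theorem \ref{thm:main}. Section \ref{sec:rp} constructs the refined profile, and
the appendix proves Lemma \ref{lem:comb}. No result of \cite{CM15,CM20,CM21} is
used without proof.

Here is the idea. Write $u=\phi(\bz)+\eta$ with $\eta=P_c\eta$. Up to errors,
\[
\im\partial_t\eta=H\eta+\sum_{\mm\in\Rm}\bz^\mm P_cG_\mm,\qquad
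\im\partial_t\bz^\mm=(\mm\cdot\bo)\bz^\mm.
\]
By the Strichartz estimates, everything comes down to showing
$\bz^\mm\in L^2(\R_+)$ for $\mm\in\Rm$. Duhamel's formula gives, again up to
errors,
\begin{equation}\label{idea}
\int_0^Te^{\im tH}\sum_{\mm\in\Rm}\bz^\mm P_cG_\mm\,dt
=\im\big(e^{\im TH}\eta(T)-\eta(0)\big).
\end{equation}
The right side is bounded in $L^2(\R^3)$, uniformly in $T$, because mass is
conserved. The left side has distorted Fourier transform
$\sum\alpha_\mm(|\zeta|^2)\widehat G_\mm(\zeta)$, where $\alpha_\mm$ is the
Fourier transform in time of $\bz^\mm1_{[0,T]}$. The functions $\alpha_\mm$ are
concentrated near the distinct points $\mm\cdot\bo$, and the FGR says that
$\widehat G_\mm$ is not identically zero on the corresponding sphere. By the
Plancherel theorem, the $L^2$ norm of \eqref{idea} therefore controls every
$\|\bz^\mm\|_{L^2(0,T)}$.

We close with a comparison with earlier work. Damping through the nonlinear FGR
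originates with Sigal \cite{Sigal}, Buslaev and Perelman \cite{BP} and Soffer
and Weinstein \cite{SW99}. In \cite{CM20} it is obtained by passing to Darboux
coordinates and differentiating the energy of $\phi(\bz)$. This requires two
cancellation lemmas, the subtraction from $\eta$ of the outgoing waves
$\bz^\mm(H-\mm\cdot\bo-\im0)^{-1}P_cG_\mm$, a decay estimate for these waves, an
integration by parts for the cross terms, and a continuation argument. The
simplest proof known to us is \cite{CM21}. It quotes the profile from
\cite{CM20} and keeps the outgoing waves and the continuation argument. It
replaces the Darboux theorem by a symplectic orthogonality condition, which
brings in the linearized operator and the $\bz$-dependent continuous subspace of
Gustafson, Nakanishi and Tsai \cite{GNT}. In the present proof Lemma
\ref{lem:lower} takes the place of all these steps. Since we never differentiate
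a functional along the flow, no cancellation is needed in the equation for
$\bz$, and the fixed condition $\eta=P_c\eta$ is enough.

Several ingredients are borrowed. The refined profile, the Taylor expansion that
constructs it, and the coordinates $(\bz,\eta)$ are from \cite{CM20}. The use of
endpoint Strichartz estimates in the energy space follows \cite{GNT}, and the
last step of the proof is close to \cite{CM21}. The principle that a conserved
norm limits the time spectrum of a solution inside the continuous spectrum
appears in the work of A.~I. and A.~A. Komech \cite{KK} on global attractors.
What is new here, to our knowledge, is its use as a quantitative FGR estimate
for the monomials $\bz^\mm$.

\section{Modulation coordinate and the equations}\label{sec:mod}

From now on $\epsilon:=\|u_0\|_{H^1}$ is small. Implicit constants depend only
on $V$ and $g$. We use three standard facts.

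\smallskip\noindent\emph{The Cauchy problem} (see \cite{Caz}). For small
$\epsilon$, \eqref{nls} has a unique global solution
\[
u\in C(\R,H^1)\cap C^1(\R,H^{-1})\cap L^2_{\rm loc}(\R,W^{1,6}),
\]
and it conserves mass and energy. Near $0$, the energy plus a large multiple of
the mass is comparable to $\|u\|_{H^1}^2$. Hence $\|u(t)\|_{H^1}\sim\epsilon$
for all $t$.

\smallskip\noindent\emph{Endpoint Strichartz estimates} (Keel and Tao \cite{KT},
Yajima \cite{Y}). Under Assumption \ref{ass:zero}, uniformly in $T>0$ and in the
interval $I$,
\begin{align}
\Big\|e^{-\im tH}P_cv-\im\int_0^te^{-\im(t-s)H}P_cF\,ds\Big\|_{L^2((0,T),W^{1,6})}
&\lesssim\|v\|_{H^1}+\|F\|_{L^2((0,T),W^{1,6/5})},\label{stz}\\
\Big\|\int_Ie^{\im tH}P_cF\,dt\Big\|_{H^1}
&\lesssim\|F\|_{L^2(I,W^{1,6/5})}.\label{stzdual}
\end{align}
The same bounds hold with $-\Delta$ and $1$ in place of $H$ and $P_c$.

\smallskip\noindent\emph{The distorted Fourier transform} (Ikebe \cite{Ikebe}).
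The map $v\mapsto\widehat v$ annihilates the $\phi_j$, is unitary from $P_cL^2$
onto $L^2(\R^3)$, and turns $e^{\im tH}$ into multiplication by
$e^{\im t|\zeta|^2}$. If $v\in L^1\cap L^2$, then $\widehat v$ is continuous on
$\R^3\setminus\{0\}$.

\smallskip
We now choose coordinates. Since $D\phi(0)\by=\sum_jy_j\phi_j$, the map
$\bz\mapsto((\phi(\bz),\phi_j))_{j=1}^N$ is a diffeomorphism near $0\in\C^N$.
Define $\bz\in C^1(\R,\C^N)$ by $(\phi(\bz(t)),\phi_j)=(u(t),\phi_j)$ for all
$j$. Then
\begin{equation}\label{coord}
u=\phi(\bz)+\eta,\qquad \eta=P_c\eta,\qquad
\|\bz\|+\|\eta\|_{H^1}\sim\|u\|_{H^1}\sim\epsilon,
\end{equation}
and $\eta$ has the same regularity as $u$.

\begin{lemma}\label{lem:eq}
We have
\begin{align}
\im\partial_t\eta&=H\eta+P_c\Big(\sum_{\mm\in\Rm}\bz^\mm G_\mm+F\Big),
\label{eta}\\
\partial_t\bz^\mm&=-\im(\mm\cdot\bo)\bz^\mm+b_\mm\qquad(\mm\in\Rm),\label{zm}
\end{align}
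where, for almost every $t$,
\begin{equation}\label{err}
\|F\|_{W^{1,6/5}}+\sum_{\mm\in\Rm}|b_\mm|
\lesssim\epsilon\big(w(\bz)+\|\eta\|_{W^{1,6}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\by:=\partial_t\bz+\im\bv(|\bz|^2)\bz$ and $\mathcal N:=f(u)-f(\phi(\bz))$.
Inserting \eqref{coord} in \eqref{nls} and using \eqref{rp}, we get
\begin{equation}\label{full}
\im\partial_t\eta+\im\sum_jy_j\phi_j=H\eta+\sum_{\mm\in\Rm}\bz^\mm G_\mm+F,
\end{equation}
with
\[
F:=\mathcal R(\bz)+\mathcal N-\im\big(D\phi(\bz)-D\phi(0)\big)\by.
\]
Applying $P_c$ gives \eqref{eta}.

Regard $f$ as a map on $\R^2$. By \eqref{growth},
$|f'(v)|\lesssim|v|^2+|v|^4$ and $|f''(v)|\lesssim|v|+|v|^3$. We have
$\nabla\mathcal N=f'(u)\nabla\eta+(f'(u)-f'(\phi(\bz)))\nabla\phi(\bz)$. So,
with $h:=|u|+|\phi(\bz)|$,
\[
|\mathcal N|+|\nabla\mathcal N|\lesssim
\big(h^2+h^4+(h+h^3)|\nabla\phi(\bz)|\big)\big(|\eta|+|\nabla\eta|\big).
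\]
Since $\|h\|_{L^2\cap L^6}+\|\nabla\phi(\bz)\|_{L^6}\lesssim\epsilon$, the first
factor is $O(\epsilon^2)$ in $L^{3/2}$. H\"older's inequality gives
$\|\mathcal N\|_{W^{1,6/5}}\lesssim\epsilon^2\|\eta\|_{W^{1,6}}$. By \eqref{rpR}
and the smoothness of $\phi$, it follows that
\begin{equation}\label{F}
\|F\|_{W^{1,6/5}}\lesssim\epsilon\big(w(\bz)+\|\eta\|_{W^{1,6}}+\|\by\|\big).
\end{equation}
Pairing \eqref{full} with each $\phi_j$ gives
$\|\by\|\lesssim w(\bz)+\|F\|_{W^{1,6/5}}$. For small $\epsilon$, \eqref{F} then
yields $\|\by\|\lesssim w(\bz)+\|\eta\|_{W^{1,6}}$, and with it the bound for
$F$ in \eqref{err}.

Finally, the chain rule gives \eqref{zm} with
\[
b_\mm=D(\bz^\mm)\by+\im\,\mm\cdot\big(\bo-\bv(|\bz|^2)\big)\bz^\mm.
\]
As $\|\mm\|\ge2$, we have $|b_\mm|\lesssim\epsilon(\|\by\|+w(\bz))$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section, sums over $\mm$ and $\nn$ run over $\Rm$. The following linear
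lemma is the only place where the FGR enters.

\begin{lemma}[Lower bound for the Duhamel integral]\label{lem:lower}
Let $T>0$ and $a_\mm\in C^1([0,T],\C)$ for $\mm\in\Rm$. Put
$b_\mm:=\partial_ta_\mm+\im(\mm\cdot\bo)a_\mm$ and
\[
v:=\int_0^Te^{\im tH}\sum_\mm a_\mm(t)P_cG_\mm\,dt,\qquad
B:=\sum_\mm\big(|a_\mm(0)|+|a_\mm(T)|+\|b_\mm\|_{L^2(0,T)}\big).
\]
Then, with a constant independent of $T$,
\[
\sum_\mm\|a_\mm\|_{L^2(0,T)}\lesssim\|v\|_{L^2}+B.
\]
\end{lemma}

\begin{proof}
The functions
\[
\gamma_\mm(\lambda):=\frac1{2\sqrt\lambda}
\int_{|\zeta|^2=\lambda}|\widehat G_\mm(\zeta)|^2\,dS
\]
are continuous on $(0,\infty)$, and $\gamma_\mm(\mm\cdot\bo)>0$ by Assumption
\ref{ass:FGR}. The numbers $\mm\cdot\bo$ are distinct by Assumption
\ref{ass:ind}. Fix pairwise disjoint compact intervals
$J_\mm\subset(0,\infty)$, of positive length and centered at $\mm\cdot\bo$, such
that $\gamma_\mm>0$ on $J_\mm$.

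Let $\alpha_\mm(\lambda):=\int_0^Te^{\im t\lambda}a_\mm(t)\,dt$. Integration by
parts gives
\[
\im(\lambda-\mm\cdot\bo)\alpha_\mm(\lambda)
=e^{\im T\lambda}a_\mm(T)-a_\mm(0)-\int_0^Te^{\im t\lambda}b_\mm(t)\,dt.
\]
Outside $J_\mm$, the function $(\lambda-\mm\cdot\bo)^{-1}$ is both bounded and
square integrable. By the Plancherel theorem,
\begin{equation}\label{off}
\|\alpha_\mm\|_{L^2(\R\setminus J_\mm)}\lesssim B.
\end{equation}

Next, $\widehat v(\zeta)=\sum_\nn\alpha_\nn(|\zeta|^2)\widehat G_\nn(\zeta)$. In
polar coordinates,
\[
\int_{|\zeta|^2\in J_\mm}|\alpha_\nn(|\zeta|^2)\widehat G_\nn(\zeta)|^2\,d\zeta
=\int_{J_\mm}|\alpha_\nn|^2\gamma_\nn\,d\lambda.
\]
On $J_\mm$ every $\gamma_\nn$ is bounded, and $\gamma_\mm$ is bounded away from
$0$. The triangle inequality in $L^2(\{|\zeta|^2\in J_\mm\})$ therefore gives
\[
\|\alpha_\mm\|_{L^2(J_\mm)}
\lesssim\|v\|_{L^2}+\sum_{\nn\ne\mm}\|\alpha_\nn\|_{L^2(J_\mm)}
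\lesssim\|v\|_{L^2}+B.
\]
In the last step we used \eqref{off} and $J_\mm\cap J_\nn=\emptyset$. Adding
\eqref{off} and applying the Plancherel theorem once more proves the lemma.
\end{proof}

\begin{theorem}[Main estimates]\label{thm:est}
For small $\epsilon$,
\[
\|w(\bz)\|_{L^2(\R_+)}+\|\eta\|_{L^2(\R_+,W^{1,6})}\lesssim\epsilon.
\]
\end{theorem}

\begin{proof}
Fix $T>0$ and consider the finite quantity
\[
X:=\|w(\bz)\|_{L^2(0,T)}+\|\eta\|_{L^2((0,T),W^{1,6})}.
\]
We apply Lemma \ref{lem:lower} with $a_\mm=\bz^\mm$. By \eqref{coord},
\eqref{zm} and \eqref{err}, we have $B\lesssim\epsilon+\epsilon X$. Duhamel's
formula for \eqref{eta} reads
\[
v=\im\big(e^{\im TH}\eta(T)-\eta(0)\big)-\int_0^Te^{\im tH}P_cF\,dt.
\]
By \eqref{coord}, \eqref{stzdual} and \eqref{err}, it gives
$\|v\|_{L^2}\lesssim\epsilon+\epsilon X$. Hence
\[
\|w(\bz)\|_{L^2(0,T)}\lesssim\epsilon+\epsilon X.
\]
On the other hand, \eqref{stz} applied to \eqref{eta} gives
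\[
\|\eta\|_{L^2((0,T),W^{1,6})}\lesssim\epsilon+\|w(\bz)\|_{L^2(0,T)}+\epsilon X.
\]
Thus $X\lesssim\epsilon+\epsilon X$. For small $\epsilon$ this means
$X\lesssim\epsilon$, uniformly in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:eq} and Theorem \ref{thm:est},
\[
\im\partial_t\eta+\Delta\eta=V\eta+P_c\Big(\sum_\mm\bz^\mm G_\mm+F\Big)
\in L^2(\R_+,W^{1,6/5}).
\]
The free version of \eqref{stzdual} shows that $e^{-\im t\Delta}\eta(t)$ is
Cauchy in $H^1$ as $t\to\infty$. Call its limit $\eta_+$, so that
\begin{equation}\label{scat}
\|\eta(t)-e^{\im t\Delta}\eta_+\|_{H^1}\to0.
\end{equation}
In particular $\|\eta(t)\|_{L^6}\to0$, since free $H^1$ waves tend to $0$ in
$L^6$. As $\phi(\bz(t))$ is bounded in $L^{6/5}$, we get
$(\phi(\bz(t)),\eta(t))\to0$. Conservation of mass then gives
\begin{equation}\label{mass}
\|\phi(\bz(t))\|_{L^2}^2\to\mu:=\|u_0\|_{L^2}^2-\|\eta_+\|_{L^2}^2.
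\end{equation}
Moreover $\bz^\mm\in H^1(\R_+)$ for $\mm\in\Rm$, by \eqref{zm}, \eqref{err} and
Theorem \ref{thm:est}. Hence $w(\bz(t))\to0$.

Let $\Omega$ be the set of limit points of $\bz(t)$ as $t\to\infty$. It is
nonempty, compact and connected. By \eqref{comb2} it lies in the union of the
axes $\C\ee_k$, and by \eqref{mass} it lies in the set where
$\|\phi(\bz)\|_{L^2}^2=\mu$. By \eqref{sw},
\[
\|\phi(z\ee_k)\|_{L^2}^2=s\,\|\psi_{\ee_k}(s\ee_k)\|_{L^2}^2,\qquad s=|z|^2.
\]
The right side has derivative $1$ at $s=0$, so it is strictly increasing for
small $s$. Thus either $\mu=0$ and $\Omega=\{0\}$, or $\Omega$ lies in a union
of disjoint circles centered at $0$, at most one on each axis. By connectedness,
there are $j$ and $\rho_+\ge0$ such that
\[
|z_j(t)|\to\rho_+,\qquad z_k(t)\to0\quad(k\ne j).
\]
Take $z:=z_j$. Then $\phi(\bz(t))-\phi_j(z(t))\to0$ in $H^1$, which together
with \eqref{scat} is the asserted asymptotics. Letting $t\to\infty$ in
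\eqref{coord} gives $\rho_++\|\eta_+\|_{H^1}\sim\epsilon$.
\end{proof}

\section{Construction of the refined profile}\label{sec:rp}

We first record two elementary facts.

(a) Let $\lambda<0$. Then $-\Delta-\lambda:\Sigma^2_\R\to\Sigma^0_\R$ is an
isomorphism, because its Green function decays exponentially. Multiplication by
$V$ is compact between these spaces, so $H-\lambda$ is Fredholm of index $0$. It
is therefore an isomorphism if $\lambda$ is not an eigenvalue. For
$\lambda=\omega_j$, its kernel is $\R\phi_j$ and its range is
$\Sigma^0_\R\cap\phi_j^\perp$.

(b) For $h\in C^\infty(\R,\R)$, the map $p\mapsto h(p)-h(0)$ from the algebra
$H^2(\R^3,\R)$ to itself is smooth, and bounded on bounded sets.

\begin{proof}[Proof of Proposition \ref{prop:rp}]
\emph{Step 1: expansion of the nonlinearity.} Let
$\psi=(\psi_\mm)_{\mm\in\NR}$ range over a bounded set of
$(\Sigma^2_\R)^{\NR}$. Let $\|\bz\|\le1$, $\bs:=|\bz|^2$ and
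$U:=\sum_{\mm\in\NR}\bz^\mm\psi_\mm$. Then $|U|^2=p+q$, where
\[
p:=\sum_{\mm\in\NR}\bs^{|\mm|}\psi_\mm^2,\qquad
q:=\sum_{\substack{\mm,\nn\in\NR\\ \mm\ne\nn}}
\bz^\mm\overline{\bz^\nn}\psi_\mm\psi_\nn.
\]
Two distinct indices with the same sum differ in at least two entries. Hence
$\|q\|_{H^2}\lesssim\max_{j\ne k}|z_jz_k|$. Fix $M\ge L$ such that
$2M-1\ge\|\mm\|$ for all $\mm\in\Rm\cup\NR$. Taylor's formula gives
\[
f(U)=\sum_{k=0}^{M-1}\frac{g^{(k)}(p)}{k!}q^kU+\mathcal R_0,\qquad
\mathcal R_0:=q^MU\int_0^1\frac{(1-\tau)^{M-1}}{(M-1)!}g^{(M)}(p+\tau q)\,d\tau.
\]
By (b) and \eqref{comb2}, $\|\mathcal R_0\|_{\Sigma^2}\lesssim\|\bz\|w(\bz)$.

To expand $q^kU$, note that if $\mm=\mm_1-\mm_2+\dots+\mm_{2k+1}$, then
\[
\bz^{\mm_1}\overline{\bz^{\mm_2}}\cdots\bz^{\mm_{2k+1}}
=\bs^{\boldsymbol\nu}\bz^\mm,\qquad
\boldsymbol\nu:=\tfrac12\Big(\sum_i|\mm_i|-|\mm|\Big)\in\Z_{\ge0}^N.
\]
We obtain the finite sum
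\begin{equation}\label{expand}
f(U)=\sum_{\sum\mm=1}\bz^\mm g_\mm(\bs,\psi)+\mathcal R_0,\qquad
g_\mm(\bs,\psi):=\sum_{k=0}^{M-1}\frac{g^{(k)}(p)}{k!}
{\sum}'\,\bs^{\boldsymbol\nu}\psi_{\mm_1}\cdots\psi_{\mm_{2k+1}}.
\end{equation}
Here $\sum'$ runs over the tuples in $(\NR)^{2k+1}$ with alternating sum $\mm$
and with $\mm_{2i-1}\ne\mm_{2i}$ for $1\le i\le k$. By (b), this formula defines
a smooth map $g_\mm:\R^N\times(\Sigma^2_\R)^{\NR}\to\Sigma^2_\R$.

At $\bs=0$ we have $p=0$, so the term $k=0$ vanishes, and only tuples with
$\boldsymbol\nu=0$ contribute. For such tuples the condition
$\mm_{2i-1}\ne\mm_{2i}$ is automatic, since a cancelling pair would force
$\boldsymbol\nu\ne0$. Comparing with \eqref{calG} and recalling the choice of
$M$, we find
\begin{equation}\label{atzero}
g_\mm(0,\psi)=\mathcal G_\mm(\psi)\qquad(\mm\in\Rm\cup\NR).
\end{equation}

\emph{Step 2: removal of the nonresonant terms.} For small $\bs$, we solve
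\begin{equation}\label{system}
(H-\mm\cdot\bv)\psi_\mm+g_\mm(\bs,\psi)=0\quad\text{in }\Sigma^0_\R
\qquad(\mm\in\NR)
\end{equation}
for $(\bv,\psi)\in\R^N\times(\Sigma^2_\R)^{\NR}$, subject to
$(\psi_{\ee_j},\phi_j)=1$ for all $j$. By \eqref{recursion} and \eqref{atzero},
$(\bo,\widetilde\phi)$ is a solution at $\bs=0$. Differentiate the left side of
\eqref{system} at this point in a direction $(\boldsymbol\kappa,\chi)$ with
$\chi_{\ee_j}\perp\phi_j$. The components of the derivative are
\begin{align*}
&(H-\omega_j)\chi_{\ee_j}-\kappa_j\phi_j&&\text{if }\mm=\ee_j,\\
&(H-\mm\cdot\bo)\chi_\mm-(\mm\cdot\boldsymbol\kappa)\widetilde\phi_\mm
+\mathcal G_\mm'(\widetilde\phi)\chi&&\text{if }\|\mm\|>1.
\end{align*}
This linear map is triangular, hence an isomorphism onto $(\Sigma^0_\R)^{\NR}$.
Indeed, by (a), the first line can be solved uniquely for
$(\kappa_j,\chi_{\ee_j})$. The second can then be solved uniquely for $\chi_\mm$
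by induction on $\|\mm\|$, because $\mathcal G_\mm'(\widetilde\phi)\chi$
involves only the $\chi_\nn$ with $\|\nn\|<\|\mm\|$. The implicit function
theorem provides a smooth solution $(\bv(\bs),\psi(\bs))$ of \eqref{system},
equal to $(\bo,\widetilde\phi)$ at $\bs=0$.

\emph{Step 3: the remainder.} The rotations $z_j\mapsto e^{-\im\varpi_jt}z_j$
fix $\bs=|\bz|^2$ and multiply $\bz^\mm$ by $e^{-\im(\mm\cdot\bv)t}$. Writing
$g_\mm$ for $g_\mm(\bs,\psi(\bs))$ and using \eqref{system}, we get
\[
\im D\phi(\bz)(-\im\bv\bz)=\sum_{\mm\in\NR}(\mm\cdot\bv)\bz^\mm\psi_\mm
=H\phi(\bz)+\sum_{\mm\in\NR}\bz^\mm g_\mm.
\]
By \eqref{expand}, this is \eqref{rp} with
\[
\mathcal R(\bz)=\sum_{\mm\in\Rm}\bz^\mm(g_\mm-G_\mm)
+\sum_{\substack{\sum\mm=1\\ \mm\notin\Rm\cup\NR}}\bz^\mm g_\mm+\mathcal R_0.
\]
In the first sum, $\|g_\mm-G_\mm\|_{\Sigma^2}\lesssim\|\bz\|^2$ by
\eqref{atzero}. The second sum is estimated by \eqref{comb1}, and
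$\mathcal R_0$ was estimated in Step 1. This proves \eqref{rpR}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:comb}}\label{app}

For every $\nn\in\mathbf R$ there is $\nn'\in\Rm$ with $|n_j'|\le|n_j|$ for all
$j$. It follows that $|\bz^\nn|\le w(\bz)$ for $\nn\in\mathbf R$ and
$\|\bz\|\le1$. It also follows that an index $\mm$ with $\sum\mm=1$ lies outside
$\Rm\cup\NR$ exactly when $|\nn|\prec|\mm|$ for some $\nn\in\mathbf R$. In that
case $|\bz^\mm|\le\|\bz\||\bz^\nn|$, which gives \eqref{comb1}.

Choose $L$ so large that $\omega_k+(L-1)(\omega_k-\omega_j)>0$ whenever $j<k$.
Then $\nn_{jk}:=L\ee_k-(L-1)\ee_j$ belongs to $\mathbf R$, and
$|z_jz_k|^L\le|\bz^{\nn_{jk}}|\le w(\bz)$. This is \eqref{comb2}.

Finally, suppose $\sum\mm=1$ and $\|\mm\|>2NL+1$. The positive entries of $\mm$
add up to more than $NL$, and so do the moduli of the negative entries. Hence
$|m_j|,|m_k|>L$ for some $j<k$, so $|\nn_{jk}|\prec|\mm|$ and
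$\mm\notin\Rm\cup\NR$. Both sets are therefore finite. \qed

\end{document}
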